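# Approximating monotone first-order minimization problems on sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weighted monotone minimization problem definable in first-order logic has a constant-factor approximation on every graph class of bounded expansion. It also has a PTAS on every efficiently fractionally treewidth-fragile class, and a QPTAS on every class with strongly sublinear separators. On nowhere dense classes we obtain $n^{o(1)}$-approximations for both minimization and maximization. This answers the two open problems in Dvořák's *Approximation metatheorems for classes with bounded expansion*.

## 1. Introduction

Fix a first-order sentence $\varphi(X)$ about vertex-coloured graphs with an additional unary predicate $X$. The input is an $n$-vertex graph $G$ with nonnegative rational vertex weights $w$. A set $X$ is *feasible* if $G\models\varphi(X)$.

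- In $\mathrm{MIN}(\varphi)$, supersets of feasible sets are promised to be feasible, and we seek a feasible set of minimum weight.
- In $\mathrm{MAX}(\varphi)$, subsets of feasible sets are promised to be feasible, and we seek one of maximum weight.

Monotonicity is semantic, so $X$ may occur both positively and negatively in $\varphi$. On finite graphs this is strictly more general than syntactic monotonicity [2, 16].

### Previous results

Dvořák [10] proved that $\mathrm{MAX}(\varphi)$ has a constant-factor approximation on classes of bounded expansion, a PTAS on efficiently fractionally treewidth-fragile classes, and a QPTAS on classes with strongly sublinear separators. For minimization, his method errs by a fraction of the total weight rather than of the optimum. He asked:

> **Problem A.** Do monotone minimization problems expressible in the first order logic admit constant factor approximation in all classes with bounded expansion? And PTASes in all efficiently fractionally treewidth-fragile graph classes?
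>
> **Problem B.** Do monotone maximization problems expressible in the first order logic admit an $O(n^{o(1)})$-factor approximation for $n$-vertex graphs from nowhere-dense classes?

To our knowledge, the best previous results for minimization restrict either the class or the problem.

- For syntactically positive $\varphi$, there is a PTAS on proper minor-closed classes (Dawar, Grohe, Kreutzer and Schweikardt [5]) and on efficiently Baker classes (Dvořák [9]). Mezei, Wrochna and Živný [19] treat weighted minimization CSPs on Baker classes and leave fractionally treewidth-fragile classes open.
- On classes of bounded expansion, constant factors are known for particular problems. These include distance-$r$ domination [7], its weighted version ([4], see [10]), and the $(p,r,\mathcal F)$-covering problems of Ahn, Kim and Kwon [1].
- On classes with strongly sublinear separators, local search gives a PTAS for unweighted hitting problems of bounded diameter [12, 15].

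### New results

**Theorem 1.** $\mathrm{MIN}(\varphi)$ has a polynomial-time $O(1)$-approximation on every class of bounded expansion, and a polynomial-time $n^{o(1)}$-approximation on every nowhere dense class.

**Theorem 2.** For every fixed $\varepsilon>0$, $\mathrm{MIN}(\varphi)$ can be $(1+\varepsilon)$-approximated in polynomial time on every efficiently fractionally treewidth-fragile class, and in quasi-polynomial time on every class with strongly sublinear separators.

**Theorem 3.** $\mathrm{MAX}(\varphi)$ has a polynomial-time $n^{o(1)}$-approximation on every nowhere dense class.

Theorems 1 and 2 answer Problem A, and Theorem 3 answers Problem B. The exponents in the running times depend on $\varphi$, the class and $\varepsilon$.

Dvořák also allows tuples of sets, where the weight of a vertex depends on which sets contain it. Theorem 3 holds in that generality. Theorems 1 and 2 extend to tuples with weight $\sum_iw_i(X_i)$: represent "$v\in X_i$" by a pendant vertex of colour $i$ at $v$.

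Some restriction on the weights is necessary for minimization. Require that every edge $uv$ has $u\in X_i$ and $v\in X_j$ for some distinct $i,j\le3$, and charge only for vertices lying in two or more sets. Deciding whether the optimum is zero is then 3-colourability, which is NP-hard on planar graphs.

### Method

One step of our proof uses the key idea behind the kernels of Ahn, Kim and Kwon [1], which builds on [6]. After deleting boundedly many vertices, one finds many far-apart local patterns. Each is described by one of boundedly many profiles, and patterns with equal profiles can be exchanged.

In [1], such an exchange identifies an irrelevant vertex for a specific covering or packing problem. We apply it to pieces of a solution of an arbitrary formula. In Section 3 we prove an approximate version of Lehman's width–length inequality [17], which implies Theorem 1. In Section 4 the exchange helps us replace $\varphi$, at negligible cost, by a conjunction of simpler local monotone conditions. Section 5 derives Theorem 2, and Section 6 proves Theorem 3.

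## 2. Preliminaries

Fix $\varphi$, of quantifier rank at most $q\ge1$, and a nowhere dense class containing $G$. Write $V=V(G)$, and let $F(X)\in\{0,1\}$ be the truth value of $\varphi(X)$. Put
$$r=7^q,\qquad \rho=2r(q+1)\ge4r,\qquad D=28\rho,\qquad t=32\rho .$$

For $S\subseteq V$, let $d_S$ denote distance in $G-S$. Let $N^S_a(B)$ be the set of vertices of $G-S$ at distance at most $a$ from $B\setminus S$. Distances to a set likewise ignore its vertices in $S$. We omit $S$ when it is clear. "$X$ equals $Y$ on $B$" means $X\cap B=Y\cap B$.

*Bounded* means bounded in terms of $\varphi$, the class, and the parameters $s,m,\varepsilon$ below. An object that depends on unknown data is *guessable* if a polynomial-time algorithm produces a list containing it. Vertex sets of bounded size are guessable, and boundedly many successive guesses can be combined into one.

### Clusters

Given a linear order on $V$, let $\mathrm{WReach}_a[u]$ consist of the vertices $z$ that are the minimum of some $u$–$z$ path of length at most $a$. One can compute in polynomial time an order for which
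$$c:=\max_u|\mathrm{WReach}_{8\rho}[u]|$$
is $O(1)$ on a class of bounded expansion and $n^{o(1)}$ on a nowhere dense class [7, 20, 21]. Fix this order.

For $a\le4\rho$ and $z\notin S$, the *$a$-cluster* of $G-S$ with centre $z$ is the ball of radius $2a$ around $z$ in $G[\{v\notin S:v\ge z\}]$, as in [14]. Clusters have two properties.

- Each ball $N_a(v)$ lies in an $a$-cluster contained in $N_{3a}(v)$. Take $z=\min N_a(v)$.
- If $u$ lies in the $a$-cluster with centre $z$, then $z\in\mathrm{WReach}_{2a}[u]$. So $u$ lies in at most $c$ of the $a$-clusters.

### Frames

Fix an integer $p$. The empty graph is *$0$-winning*. A graph is *$m$-winning* if each of its balls of radius $3t$ induces an $(m-1)$-winning graph after deleting at most $p$ suitable vertices. This property is inherited by induced subgraphs, and for fixed $m,p$ it can be tested in polynomial time. By the splitter game theorem of Grohe, Kreutzer and Siebertz [14], we can fix $p$ and $m_0$ so that every graph in our class is $m_0$-winning.

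A *frame* of height $m$ and size $s\ge 1$ is a pair $(S,U)$ of vertex sets with $|S|\le s$, together with a cover $U\setminus S=U_1\cup\dots\cup U_s$ such that each $G[N^S_t(U_i)]$ is $m$-winning.

Every pair $(\emptyset,U)$ is a frame of height $m_0$. Height $0$ means $U\subseteq S$. Shrinking $U$ or enlarging $S$ preserves the height.

**Lemma 4.** Let $(S,U)$ be a frame of height $m\ge1$ and bounded size. Let $R$ be a set of bounded size, and let $B\subseteq U\cap(S\cup N^S_t(R))$. One can compute a frame $(S',B)$ of height $m-1$ and bounded size, with $S'\supseteq S$.

*Proof.* For each $i$ and each $z\in R$, let $B_{i,z}=B\cap U_i\cap N_t(z)$. If this set is nonempty, pick a vertex $u$ in it. Every vertex of $N_t(B_{i,z})$ can be reached from $u$, via $z$ and a vertex of $B_{i,z}$, by a walk of length at most $3t$ inside $N_t(U_i)$. So deleting at most $p$ vertices makes $G[N_t(B_{i,z})]$ an $(m-1)$-winning graph. Add all these vertices to $S$, and use the cover by the sets $B_{i,z}\setminus S'$. ∎

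### Locality

Gaifman's theorem [13], [18, Theorem 4.22] states that a sentence of quantifier rank $q$ is a Boolean combination of statements of the following form: there are $j$ vertices at pairwise distance greater than $d$, all satisfying $\psi$. Here $j\le q$, $d\le2r$, and $\psi(v)$ depends only on the $r$-ball around $v$. These bounds do not depend on the vocabulary.

Given $S$, record adjacency to its vertices by unary predicates. For each value of $X\cap S$, rewrite $\varphi$ as a sentence about $G-S$ of the same quantifier rank, and apply Gaifman's theorem. Let $\Psi_S$ be the set of all resulting local formulas, which we may assume nonempty. Its size is bounded in terms of $|S|$.

For $\psi\in\Psi_S$, let $T_\psi(X)\subseteq V\setminus S$ be the set of vertices satisfying $\psi$. Then:

- whether $v\in T_\psi(X)$ depends only on $X\cap N^S_r(v)$;
- $F(X)$ is determined by $X\cap S$ and the outcomes of the *tests* "$T_\psi(X)$ contains $j$ vertices at pairwise distance greater than $d$", for $\psi\in\Psi_S$, $j\le q$ and $d\le 2r$.

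The following signatures play the role of the profiles in [1].

**Lemma 5.** Let $|S|$ be bounded. For every $O\subseteq V$ there is a polynomial-time computable map $\operatorname{sig}_O$, with a range of bounded size, such that:

1. $\operatorname{sig}_O(X)$ depends only on $X\cap(O\cup N_\rho(O))$.
2. $F(X)=\Gamma_O(\operatorname{sig}_O(X),X\setminus O)$ for a polynomial-time computable function $\Gamma_O$.
3. If $O,O'$ avoid $S$ and $d_S(O,O')>2\rho$, then $\operatorname{sig}_{O\cup O'}(X)$ is a symmetric function of $\operatorname{sig}_O(X)$ and $\operatorname{sig}_{O'}(X)$.

All sets $O$ that avoid $S$ use the same range.

*Proof.* Let $\nu_d(T)$ be the largest number of vertices of $T$ at pairwise distance greater than $d$, capped at $q$. The signature consists of $X\cap O\cap S$ and the numbers
$$\nu_d\bigl(T_\psi(X)\cap N_{(2i+1)r}(O)\bigr)\qquad(\psi\in\Psi_S,\ d\le2r,\ 0\le i\le q).$$
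Part 1 is immediate. In part 3 these numbers add, with the sum capped at $q$.

Any $j\le q$ vertices miss one of the $q+1$ layers $N_{(2i+3)r}(O)\setminus N_{(2i+1)r}(O)$. Hence the test $(\psi,j,d)$ holds exactly when, for some $i$,
$$\nu_d\bigl(T_\psi(X)\cap N_{(2i+1)r}(O)\bigr)+\nu_d\bigl(T_\psi(X)\setminus N_{(2i+3)r}(O)\bigr)\ge j .$$
The second term depends only on $X\setminus O$. This proves part 2. ∎

### Instances

Until Section 6, $F$ is nondecreasing and $F(V)=1$.

An *instance* consists of a frame $(S,U)$, a polynomial-time computable function $f:2^U\to\{0,1\}$, and a *boundary condition* $Z_0\subseteq N_\rho(U)\setminus U$. The instance is *genuine* if there is a set $Z\subseteq V\setminus U$ with
$$Z\cap N_\rho(U)=Z_0\qquad\text{and}\qquad f(X)=F(X\cup Z)\ \text{ for all }X\subseteq U.$$
Our algorithms do not know $Z$. When analysing a genuine instance, we write $T_\psi(X)$ and $\operatorname{sig}_O(X)$ for $T_\psi(X\cup Z)$ and $\operatorname{sig}_O(X\cup Z)$.

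A set $X\subseteq U$ is *true* if $f(X)=1$. A set $Q\subseteq U$ is a *blocker* if $f(U\setminus Q)=0$. In a genuine instance, every true set meets every blocker.

Given a frame and a boundary condition, we can list boundedly many instances that include all the genuine ones. Indeed, put $O=V\setminus(U\cup N_\rho(U))$. By Lemma 5, it suffices to list the functions $X\mapsto\Gamma_O(\sigma,X\cup Z_0)$ for all signatures $\sigma$.

We mostly use this observation as follows. Take a genuine instance, a frame $(S',B)$ with $S'\supseteq S$ and $B\subseteq U$, and a set $E\subseteq U$. We can compute a bounded list $\mathcal H(B,E)$ of instances on $(S',B)$ with this property:

> **(L)** If $Y\subseteq U$ equals $E$ on $N^{S'}_\rho(B)\setminus B$, then $X\mapsto f(X\cup(Y\setminus B))$ is the function of a genuine member of $\mathcal H(B,E)$.

We run subroutines on all members of such lists. We enforce their time bounds and discard outputs that fail the stated, checkable, guarantees.

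### Weights

If the vertices of weight zero form a feasible set, return it. Otherwise guess the largest weight $w_0>0$ in an optimal solution. Restrict to $U=\{u:w(u)\le w_0\}$, and replace $w(u)$ by $\lfloor n^2w(u)/w_0\rfloor+1$. This loses a factor of at most $1+1/n$, and small $n$ is handled by brute force.

So from now on **the weights are polynomially bounded positive integers**. The initial instance has frame $(\emptyset,U)$ and $Z=\emptyset$.

## 3. A width–length inequality

For $x:U\to\mathbb Q_{>0}$ and $B\subseteq U$, write $\mu(B)=\sum_{u\in B}w(u)x(u)$.

**Proposition 6.** For all $m,s$ there are a number $\lambda=O(c^m)$ and a polynomial-time algorithm with the following behaviour. Given a genuine instance of height $m$ and size $s$, a function $x$, and a threshold $a>0$, it returns either

- a true set $P$ with $w(P)\le a$, or
- a blocker $Q$ with $x(Q)\le\lambda\mu(U)/a$.

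*Proof.* We use induction on $m$, for all $s$ simultaneously. If $m=0$, then $|U|\le s$. Let $P=\{u\in U:w(u)\le a/s\}$. Either $P$ is true, or $U\setminus P$ is a blocker with $x(U\setminus P)\le s\mu(U)/a$.

Let $m\ge1$. The algorithm maintains a *cube* $[P,A]=\{X:P\subseteq X\subseteq A\}$, initially $[\emptyset,U]$, and shrinks it in rounds. We first describe a round, and then show that boundedly many rounds suffice.

**One round.** A round uses sets $S=S_0\subseteq\dots\subseteq S_m$ of bounded size, a bounded integer $\ell$, and a budget $a'>0$.

The *regions* are the $r$-clusters of the graphs $G-S_i$ for $i<m$, together with the set $S_m$. Each vertex lies in at most $c'=mc+1$ regions. The *collar* of a cluster $C$ of $G-S_i$ is $N^{S_i}_\rho(C)\setminus C$. The collar of $S_m$ is empty. A *scattered set* is a union of $S_m$ and at most $\ell$ further regions, such that these regions are pairwise disjoint and none meets the collar of another.

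By Lemma 4, any subset of $U$ inside a cluster of $G-S_i$ has a frame of height $m-1$ whose deleted set contains $S_i$. For subsets of $S_m$ we use the deleted set $S_m$. Let $\lambda'$ be the inductive constant for these frames, and let $k$ bound the lengths of their lists $\mathcal H$. Put
$$b'=(\ell+1)k^2c'\lambda'\mu(U)/a'.$$

*Lowering the top.* For each region $C$, let $B=C\cap(A\setminus P)$. Run the inductive algorithm on every member of $\mathcal H(B,P)$ with threshold $a'/(k(\ell+1))$. Let $P_C$ be the union of the returned true sets, and $Q_C$ the union of the returned blockers. Put $A'=A\setminus\bigcup_CQ_C$. Then $x(A\setminus A')\le b'$.

Suppose $P\cup(A'\cap W)$ is true for some scattered set $W$. Process the regions $C$ of $W$ one at a time, replacing $A'\cap B$ by $P_C$. Each replacement preserves truth, for the following reason. The current set equals $P$ on $C\setminus B$ and on the collar of $C$. So by (L) the function it induces on $B$ is a genuine member of $\mathcal H(B,P)$. That function is true on a set avoiding $Q_C$, so its call must have returned a true set, which lies in $P_C$.

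In this case we obtain a true set of weight at most $w(P)+a'$, and the algorithm stops.

*Raising the bottom.* Otherwise, for each region $C$, let $B=C\cap(A'\setminus P)$. If $B\neq\emptyset$, run the inductive algorithm on every member of $\mathcal H(B,A')$ with threshold $a'\mu(B)/(kc'\mu(U))$. Define $P_C$ and $Q_C$ from these calls as before, and put $P'=P\cup\bigcup_CP_C$. Then $w(P'\setminus P)\le a'$, and $x(Q_C)\le b'/(\ell+1)$ for every $C$.

Suppose $A'\setminus(W\setminus P')$ is false for some scattered set $W$. For the regions of $W$ in turn, replace $P'\cap B$ by $B\setminus Q_C$. The induced function on $B$ is false on a superset of $P_C$, so its call returned a blocker. Hence the set stays false. We obtain a blocker of $x$-weight at most $x(U\setminus A')+b'$, and the algorithm stops.

There are polynomially many scattered sets, so both conditions can be checked. If the round does not stop, the new cube is $[P',A']$, and every scattered set $W$ satisfies
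$$f\bigl(P\cup(A'\cap W)\bigr)=0,\qquad f\bigl(A'\setminus(W\setminus P')\bigr)=1. \tag{1}$$

**Choosing the sets $S_i$.** A *chart* consists of sets $R_i\subseteq V$ and $\Lambda_i\subseteq\Psi_{S_i}$ for $0\le i<m$. Here $(S_0,K_0)=(S,U)$,
$$K_{i+1}=K_i\cap\bigl(S_i\cup N^{S_i}_{D+r}(R_i)\bigr),$$
and the frame $(S_{i+1},K_{i+1})$ is obtained from $(S_i,K_i)$ by Lemma 4. The height drops at each step, so $K_m\subseteq S_m$.

Initially $R_i=\emptyset$ and $\Lambda_i=\Psi_{S_i}$. We maintain the following invariant for the current cube:
$$T_\psi(X)\subseteq N^{S_i}_D(R_i)\quad\text{for all }i<m,\ \psi\in\Psi_{S_i}\setminus\Lambda_i,\ X\in[P,A]. \tag{2}$$

Run a round with the sets $S_i$ of the chart and with $\ell\ge q\sum_{i<m}|\Psi_{S_i}|$. Suppose it does not stop. For every $i<m$ and $\psi\in\Lambda_i$, try to choose $q$ *witnesses*, one at a time. A witness $v$ must satisfy two conditions:

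- $v\in T_\psi(X_v)$ for some $X_v\in[P',A']$;
- $d_{S_i}(v,\Omega)>D$, where $\Omega$ consists of $S_m$ and all previously chosen witnesses.

*We claim that this process gets stuck.* Suppose it does not. The $D$-ball in $G-S_i$ of a witness of level $i$ avoids $S_m$, so it is also its $D$-ball in $G-S_m$. The witnesses are pairwise more than $D$ apart in $G-S_m$. Therefore $S_m$, together with an $r$-cluster of the appropriate $G-S_i$ containing the $r$-ball of each witness, forms a scattered set $W$.

Choose $X^\circ\in[P',A']$ equal to $X_v$ on the $r$-ball of each witness $v$. Let $X^-$ and $X^+$ equal $X^\circ$ on $W$. Outside $W$, let them equal $P$ and $A'$ respectively. By (1) and monotonicity, $X^-$ is false and $X^+$ is true.

Let $Y_i$ equal $X^-$ on $K_i$ and $X^+$ elsewhere. All these sets lie in $[P,A]$ and equal $X^\circ$ on $W$. Moreover $Y_0=X^-$ and $Y_m=X^+$. The sets $Y_i$ and $Y_{i+1}$ agree on $S_i\cup N^{S_i}_{D+r}(R_i)$. Consider the tests relative to $S_i$.

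- For $\psi\notin\Lambda_i$, invariant (2) gives $T_\psi(Y_i)=T_\psi(Y_{i+1})$.
- For $\psi\in\Lambda_i$, the $q$ witnesses make every test of $\psi$ hold in both sets.

Hence $f(Y_i)=f(Y_{i+1})$ for all $i<m$. This contradicts $f(X^-)\ne f(X^+)$ and proves the claim.

So the process gets stuck at some $i$, $\psi$ and $\Omega$. This means that $T_\psi(X)\subseteq N^{S_i}_D(\Omega)$ for all $X\in[P',A']$. Remove $\psi$ from $\Lambda_i$ and add $\Omega$ to $R_i$. For all $j>i$, reset $R_j=\emptyset$, recompute the frames, and reset $\Lambda_j=\Psi_{S_j}$. Then (2) holds for the new cube.

**Termination.** Each update decreases $(|\Lambda_0|,\dots,|\Lambda_{m-1}|)$ lexicographically. After $j$ updates, the frame sizes and the sizes of all $R_i$ and $\Lambda_i$ are at most some $g(j)$, where $g$ does not depend on $G$ or $c$. The lexicographically decreasing sequences obeying these bounds form a finitely branching tree with no infinite branch. By König's lemma their lengths are bounded.

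Thus some choice of charts makes the algorithm stop within a bounded number $T$ of rounds, with $k$ and $\ell$ bounded throughout. The algorithm tries all possibilities for the sets $R_i$ in all rounds, using $a'=a/T$. It obtains a true set of weight at most $a$ or a blocker of $x$-weight at most $2Tb'$. So we can take
$$\lambda=2T^2(\ell+1)k^2c'\lambda'=O(c^m).\qquad∎$$

Next we use the standard multiplicative weights method [3].

**Lemma 7.** Suppose a procedure, given any positive $x$, either halts or returns a set $Q\subseteq U$ with $x(Q)\le\kappa\mu(U)$. Using $T=\lceil\kappa^{-1}\log_2n\rceil$ calls, we either make it halt or obtain outputs $Q_1,\dots,Q_T$ such that every $X\subseteq U$ satisfies $|Q_j\cap X|\le3\kappa w(X)$ for some $j$.

*Proof.* Start with $x(u)=1/w(u)$, so that $\mu(U)\le n$. After receiving $Q$, multiply $x(u)$ by $1+1/w(u)$ for each $u\in Q$. This increases $\mu(U)$ by $x(Q)\le\kappa\mu(U)$.

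If $u$ occurs in $n_u$ outputs, then at the end
$$2^{n_u/w(u)}\le w(u)x(u)\le ne^{\kappa T}.$$
Hence $n_u\le3\kappa Tw(u)$. Sum over $u\in X$ and average over $j$. ∎

**Corollary 8.** In a genuine instance that has a true set, a minimum-weight true set can be $4\lambda$-approximated in polynomial time.

*Proof.* Assume that $\emptyset$ is false, and guess the weight of an optimal true set $X$. Apply Lemma 7 to Proposition 6 with $a=4\lambda w(X)$ and $\kappa=\lambda/a$, halting when a true set is returned. If the procedure never halts, some blocker $Q$ has $|Q\cap X|\le3/4$. This is impossible, since every blocker meets $X$. ∎

The initial instance has $\lambda=O(c^{m_0})$. **This proves Theorem 1.**

## 4. Decomposition into local conditions

In this section and the next, the class has bounded expansion, so $c$ is bounded.

A *decomposition* of a function $f$ on a frame $(S,U)$ of height $m$ consists of a *demand* $P\subseteq U$ and a family of *pieces*. Each piece is an instance of height $m-1$ and bounded size, with ground set $U_\alpha\subseteq U$ and function $f_\alpha$. The pieces have distinct indices $\alpha=(i,z)\in\{1,\dots,m\}\times V$, and $U_\alpha$ lies in the $r$-cluster of $G-S$ with centre $z$. In particular, each $U_\alpha$ has diameter at most $4r$ under $d_S$, and each vertex lies in at most $mc$ pieces.

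A set $Y\subseteq U$ *obeys* the decomposition if $P\subseteq Y$ and $f_\alpha(Y\cap U_\alpha)=1$ for all $\alpha$. The decomposition is *sound* if every set obeying it is true. A set is *localized* if it lies in $S\cup N_{14\rho}(\Omega)$ for some $\Omega$ of bounded size.

**Proposition 9.** Let $X$ be a true set of a genuine instance, and let $0<\varepsilon\le1$. There is a guessable sound decomposition, with genuine pieces and a localized demand $P$, such that $X\cup P$ obeys it and $w(P\setminus X)\le\varepsilon w(X)$.

*Proof.* We use induction on the height $m$, for all frame sizes and all $\varepsilon$. If $m=0$ or $X=\emptyset$, take $P=X$ and no pieces. Otherwise guess $w(X)$. All distances, clusters and signatures below are relative to $S$, and $\Psi=\Psi_S$.

Steps 1 and 2 decompose $f$ after fixing its argument on a few balls. The contents of those balls may be unknown and expensive. Steps 3–5 exchange them for contents that can be replaced by cheap, computable sets.

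### Step 1: planting witnesses

Let $A$ be a guessable set with $X\subseteq A\subseteq U$, and let $\Omega$ be a set of bounded size. To *patch* a set at $v\in V\setminus S$ means to replace its part in $N_{2\rho}(v)$ by a subset of $A\cap N_{2\rho}(v)$ that equals $A$ on $N_{2\rho}(v)\setminus N_\rho(v)$.

Start with $\hat X=X$ and $J=\emptyset$. As long as possible, patch $\hat X$ at a vertex $v$ with $d(v,\Omega\cup J)>D$ and add $v$ to $J$, subject to two conditions:

- the patched set is true;
- in the patched set, $v$ satisfies some $\psi\in\Psi$ that holds at fewer than $q$ of the earlier vertices of $J$.

Different patches do not interact, so the process ends with $|J|\le q|\Psi|$. The set $J$ is guessable, although $\hat X$ need not be.

Let $\Lambda$ be the set of formulas that hold at $q$ or more vertices of $J$ under $\hat X$. Put
$$R=\Omega\cup J,\qquad K=S\cup N_{D+\rho}(R),\qquad K^+=S\cup N_{D+4\rho}(R).$$
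Call $v$ *harmless for $Y$* if every $\psi$ with $v\in T_\psi(Y)$ belongs to $\Lambda$. Since the process has ended, we have:

**(a)** If $d(v,R)>D$ and $Y$ is a true set obtained by patching $\hat X$ at $v$, then $v$ is harmless for $Y$.

We need three further facts.

**(b)** Suppose $Y$ and $Y'$ agree on $S$, and both equal $\hat X$ on $N_r(J)$. If every vertex of $N_r(Y\triangle Y')$ is harmless for both sets, then $f(Y)=f(Y')$.

Indeed, all tests of formulas in $\Lambda$ hold in both sets, and $T_\psi(Y)=T_\psi(Y')$ for $\psi\notin\Lambda$.

**(c)** If $d(v,R)>D$ and $Y$ lies between $X$ and $A$ on $N_r(v)$, then $v$ is harmless for $Y$.

To see this, patch $\hat X$ at $v$, using $Y$ on $N_r(v)$ and $A$ on the rest of $N_{2\rho}(v)$. The result contains $\hat X$, so it is true, and (a) applies.

Let $\hat A$ equal $\hat X$ on $K$ and $A$ elsewhere. Call an $r$-cluster $C$ *remote* if $d(C,R)>D+3\rho$. For a remote cluster define
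$$h_C(Y)=f\bigl(Y\cup(\hat A\setminus C)\bigr)\qquad(Y\subseteq A\cap C).$$
By monotonicity, $h_C(X\cap C)=1$.

**(d)** Suppose $C$ is remote, $Y\cap C\subseteq A$ and $h_C(Y\cap C)=1$. Then every $v$ with $N_r(v)\subseteq C$ is harmless for $Y$.

To prove this, consider the true set $Y'=(Y\cap C)\cup(\hat A\setminus C)$. Let $Y''$ equal $Y'$ on $N_{2\rho}(v)$ and $\hat X$ elsewhere. Since $C\subseteq N_\rho(v)$ and $N_{2\rho}(v)$ avoids $K$, the set $Y''$ is obtained by patching $\hat X$ at $v$.

The sets $Y'$ and $Y''$ differ only outside $K\cup N_{2\rho}(v)$. So each $v'\in N_r(Y'\triangle Y'')$ has $d(v',R)>D$, and $N_r(v')$ avoids both $C$ and $N_{2\rho}(J)$. On this ball both sets lie between $X$ and $A$. By (c) and (b), $Y''$ is true. Now (a) proves (d).

Finally, *the whole family of functions $h_C$ is guessable at once*. Put $O=K\cup\bigl(V\setminus(U\cup N_\rho(U))\bigr)$. For remote $C$, the set $A\cap C$ avoids $O\cup N_\rho(O)$. By Lemma 5, all the functions $h_C$ can therefore be computed from $A$, $Z_0$ and the single signature $\operatorname{sig}_O(\hat A)$. Their boundary conditions are known, because $N_\rho(C)$ avoids $K$. By Lemma 4 they are genuine instances of height $m-1$.

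### Step 2: decomposing with the witnesses fixed

**Claim.** Let $I$ be guessable, with $N_r(J)\subseteq I\subseteq N_{12\rho}(J)$, and put $M=N_\rho(I)$. Let $X'$ be a true set that equals $\hat X$ on $N_r(J)$ and equals $X$ outside $K$. Assume that $X'\cap(M\setminus I)$ is guessable. Then
$$f'(Y)=f\bigl(Y\cup(X'\cap M)\bigr)\qquad(Y\subseteq U\setminus M)$$
has a guessable sound decomposition, with genuine pieces and a localized demand $P'$, such that:

- $(X'\setminus M)\cup P'$ obeys it;
- $w(P'\setminus X')\le\frac\varepsilon8w(X'\setminus M)$;
- if $X'\subseteq A$, then $P'\subseteq A$.

*Proof of the claim.* Put $A^*=A$ if $X'\subseteq A$, and $A^*=A\cup(U\cap K)$ otherwise. In both cases $X'\subseteq A^*$. On the set $B=(A^*\cap K^+)\setminus M$, define
$$g(Y)=f'\bigl(Y\cup(A\setminus K^+)\bigr).$$
Then $g(X'\cap B)=1$ by monotonicity.

Since $D+4\rho=t$, Lemma 4 gives $B$ a frame of height $m-1$. Since $N_\rho(B)$ avoids $I$, the boundary condition of $g$ is guessable. Hence $g$ is a guessable genuine instance. Apply the induction hypothesis to $g$ and $X'\cap B$, with accuracy $\varepsilon/8$. To the resulting decomposition add the pieces $h_C$ for all remote $C$, with index $(m,z)$ where $z$ is the centre of $C$.

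Only soundness remains to be checked. Suppose $Y$ obeys this decomposition, and put
$$Y'=(Y\cap A^*)\cup(X'\cap M),\qquad Y''=Y'\cup(A\setminus K^+).$$
Then $f(Y'')=g(Y\cap B)=1$. The two sets differ only outside $K^+$, so the $r$-ball of each $v\in N_r(Y'\triangle Y'')$ lies in a remote cluster $C$. On $C$, both sets lie between $Y\cap A$ and $A$, so both satisfy $h_C$. By (d) and (b), $Y'$ is true. Hence $f'(Y)=1$, which proves the claim.

### Step 3: repeating the construction

Let $k$ bound the lengths of the lists $\mathcal H(B,E)$ on frames $(S,B)$ with $B\subseteq U$. Let $\lambda$ be the constant of Proposition 6 for these frames. Put
$$\theta=\frac{\varepsilon\, w(X)}{4q|\Psi|(1+4k\lambda)}.$$
Start with $A_1=U$ and $\Omega_1=\emptyset$. Round $j$ has four parts.

1. Apply Step 1 to $A_j$ and $\Omega_j$, obtaining $\hat X_j$ and $J_j$. Apply the claim with $I=N_\rho(J_j)$, $M_j=N_{2\rho}(J_j)$ and $X'=\hat X_j$. This is allowed because $\hat X_j$ equals $A_j$ on $M_j\setminus I$. We get a decomposition $\mathcal D_j$ with demand $P_j\subseteq A_j\setminus M_j$, where $w(P_j\setminus X)\le\varepsilon w(X)/8$.

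2. Apply Corollary 8 to every piece of $\mathcal D_j$, and let $Y_j\subseteq U\setminus M_j$ be the union of the outputs. The set $X\cup P_j$ satisfies all pieces, and the pieces have bounded overlap. So $w(Y_j)/w(X)$ is bounded.

3. For every $4\rho$-cluster $C$, let $B_C=(U\cap C)\setminus Y_j$. Given $x$, run Proposition 6 with threshold $\theta$ on every member of every list $\mathcal H(B_C,Y_j)$. The union of the returned blockers has $x$-weight at most $kc\lambda\mu(U)/\theta$. By Lemma 7 we can guess such a union $Q_j$ with $|Q_j\cap X|\le3kc\lambda w(X)/\theta$, which is bounded. It has the following property.

   **(e)** Every genuine $h\in\mathcal H(B_C,Y_j)$ with $h(B_C\setminus Q_j)=1$ has a true set of weight at most $\theta$.

4. Put $A_{j+1}=A_j\setminus(Q_j\setminus X)$. Form $\Omega_{j+1}$ by adding the following to $\Omega_j$:
   - the sets $J_j$ and $Q_j\cap X$;
   - a bounded set witnessing that $P_j$ is localized;
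   - the centres of a maximal family of disjoint balls $N_{14\rho}(v)$ with $w(Y_j\cap N_{14\rho}(v))>\theta$.

   Each of these sets has bounded size.

All objects constructed here, except $\hat X_j$, are guessable. Associate with round $j$ the pair
$$\bigl(\operatorname{sig}_{M_j}(\hat X_j\cup P_j),\ \operatorname{sig}_{M_j}(X\cup P_j)\bigr).$$
The set $S$ is the same in all rounds, so the number of possible pairs is bounded independently of $j$. Within boundedly many rounds, two rounds $i<j$ have the same pair. Guess them.

Each $v\in J_j$ is more than $28\rho$ from $\Omega_j$. Consequently:

**(f)** For $v\in J_j$, the ball $N_{14\rho}(v)$ avoids $N_{14\rho}(J_i)$, $P_i$ and $A_j\cap Q_i$. Moreover, $w(Y_i\cap N_{14\rho}(v))\le\theta$.

### Step 4: exchanging the witnesses

For each $v\in J_j$, choose a $4\rho$-cluster $I_v$ with $N_{4\rho}(v)\subseteq I_v\subseteq N_{12\rho}(v)$. Put
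$$I=\bigcup_{v\in J_j}I_v,\qquad M=N_\rho(I),\qquad L=M\setminus I.$$
Then $N_\rho(L)\subseteq N_{14\rho}(J_j)\setminus N_{3\rho}(J_j)$. We first replace the unknown contents of the ring $L$ by known ones. Define
$$X_1=(\hat X_i\setminus L)\cup P_i\cup\bigl(Y_i\cap N_\rho(L)\bigr)\cup\bigl(P_j\cap N_{3\rho}(J_j)\bigr).$$

The set $X_1\setminus M_i$ obeys $\mathcal D_i$. On a piece that avoids $L$, it contains $\hat X_i\cup P_i$. A piece that meets $L$ lies in $N_\rho(L)$, and there $X_1$ contains $Y_i$. Also, $X_1$ equals $\hat X_i$ on $M_i$. By the soundness of $\mathcal D_i$, the set $X_1$ is true.

Let $X_2$ equal $X$ on $M_i$, equal $\hat X_j$ on $M_j$, and equal $X_1$ elsewhere. By (f), the two sets look as follows.

| | on $N_\rho(M_i)$ | on $N_\rho(M_j)$ |
|---|---|---|
| $X_1$ | $\hat X_i\cup P_i$ | $X\cup P_j$ |
| $X_2$ | $X\cup P_i$ | $\hat X_j\cup P_j$ |

By the choice of $i$ and $j$, passing from $X_1$ to $X_2$ exchanges the signatures at $M_i$ and $M_j$. By Lemma 5(3), the signature at $M_i\cup M_j$ is unchanged. By Lemma 5(2), $X_2$ is true. Furthermore,
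$$X_2\cap L=Y_i\cap L,\qquad X_2\cap I\subseteq A_j\cup Y_i,\qquad X_2\setminus M\subseteq X\cup P_i\cup\bigl(Y_i\cap N_{14\rho}(J_j)\bigr). \tag{3}$$
In particular, $w(X_2\setminus M)\le2w(X)$.

The set $X_2$ equals $\hat X_j$ on $N_r(J_j)$, and it differs from $X$ only within $S\cup N_{14\rho}(\Omega_j\cup J_j)$. So the claim of Step 2 applies to the data of round $j$, with the present $I$ and $M$ and with $X'=X_2$. It gives a decomposition $\mathcal D'$ of $f'(Y)=f(Y\cup(X_2\cap M))$. Its demand $P'$ satisfies $w(P'\setminus X_2)\le\varepsilon w(X)/4$.

### Step 5: replacing the witnesses by cheap sets

For $v\in J_j$, let $B_v=(U\cap I_v)\setminus Y_i$. Run Corollary 8 on every member of $\mathcal H(B_v,Y_i)$. Let $E_v$ be the union of the outputs of weight at most $4\lambda\theta$, so that $w(E_v)\le4k\lambda\theta$.

Our final decomposition has the pieces of $\mathcal D'$ and the demand
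$$P=P'\cup P_i\cup\bigl(Y_i\cap N_{14\rho}(J_j)\bigr)\cup\bigcup_{v\in J_j}E_v .$$
It is guessable, and $P$ is localized. By (3), $X\cup P$ obeys it. Also,
$$w(P\setminus X)\le\tfrac\varepsilon4w(X)+\tfrac\varepsilon8w(X)+|J_j|(1+4k\lambda)\theta\le\varepsilon w(X).$$

For soundness, let $Y$ obey the decomposition. Then $f'(Y\setminus M)=1$, so by (3) the set
$$(Y\setminus M)\cup(Y_i\cap M)\cup(A_j\cap I)$$
is true. For each $v\in J_j$ in turn, replace its part $A_j\cap B_v$ by $E_v$.

Each replacement preserves truth. The current set equals $Y_i$ on $N_\rho(B_v)\setminus B_v$, so by (L) it induces a genuine function $h\in\mathcal H(B_v,Y_i)$. We have $h(A_j\cap B_v)=1$, and $A_j\cap B_v$ avoids $Q_i$ by (f). By (e) for round $i$, the function $h$ has a true set of weight at most $\theta$. Hence $h(E_v)=1$.

The final true set is contained in $Y$, so $Y$ is true. ∎

## 5. Proof of Theorem 2

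We use the terminology of [10]. An *$(s,\delta)$-generic cover* of $G$ is a multiset of vertex sets such that every set of at most $s$ vertices lies in at least a $\delta$ fraction of its members. A class is *efficiently fractionally treewidth-fragile* if, for all fixed $s$ and $o$, one can compute in polynomial time an $(s,1-1/o)$-generic cover whose members induce subgraphs of bounded treewidth.

For classes with strongly sublinear separators, such a cover can be computed in polynomial time together with tree decompositions of width $(\log n)^{O(1)}$ ([8], in the form stated in [10]). Both kinds of classes have bounded expansion [10].

Assume $\varepsilon\le1$. Let $m=m_0$, $\Delta=\sum_{i=0}^m(2mc)^i$ and $\eta=\varepsilon/(3\Delta)$.

**The tree of decompositions.** For the initial instance, compute the list of candidate decompositions from Proposition 9 with accuracy $\eta$. Recurse on every piece of every candidate. Discard candidates that do not have the form of a decomposition. Heights decrease, so the resulting tree has polynomial size.

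The *address* of an instance in the tree, and of each of its candidates, is the sequence of piece indices leading to it. It has length at most $m$. A *selection* chooses a candidate at the root and, recursively, a candidate for each piece of a chosen candidate. So a selection has at most one demand $P_\beta$ at each address $\beta$.

Call $\beta$ *relevant to $u$* if all centres occurring in $\beta$ belong to $\mathrm{WReach}_{2r}[u]$. If $u\in P_\beta$, then $\beta$ is relevant to $u$. At most $\Delta$ addresses are relevant to any vertex.

**A good selection.** Let $X_\emptyset$ be an optimal solution. At address $\beta$, choose the decomposition that Proposition 9 provides for $X_\beta$, and put $X_{\beta\alpha}=(X_\beta\cup P_\beta)\cap U_\alpha$ for each piece $\alpha$.

All the chosen decompositions are sound. The sets $X_\beta$ at depth $i$ have total weight at most $(2mc)^i\,\mathrm{OPT}$. Every demanded vertex lies in $X_\emptyset$ or in some $P_\beta\setminus X_\beta$. Hence
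$$w\Bigl(\bigcup_\beta P_\beta\Bigr)\le(1+\eta\Delta)\,\mathrm{OPT}=(1+\varepsilon/3)\,\mathrm{OPT}.$$

**A surrogate cost.** As in [10, 11], we protect a bounded set around each vertex. For every $u$ and every $z\in\mathrm{WReach}_{2r}[u]$, fix a path witnessing this. The paths for $u$ together contain at most $s=c(2r+1)$ vertices.

Take an $(s,1-1/o)$-generic cover with $o=\lceil1/\eta\rceil$. Given a member $W$, call $u$ *safe* if all its paths lie in $W$. Define the cost of a selection as follows. A safe vertex $u$ costs $w(u)$ if it is demanded at least once. An unsafe vertex $u$ costs $w(u)$ for each demand containing it.

This cost is at least $w(\bigcup_\beta P_\beta)$. Each vertex is unsafe for at most an $\eta$ fraction of the members $W$. So for some $W$, the good selection costs at most
$$(1+\eta\Delta)(1+\varepsilon/3)\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.$$

**Minimizing the cost.** Fix $W$. We formulate a constraint problem with binary constraints and unary costs. It has two kinds of variables.

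- Each address has a variable, whose value is a candidate with that address or "unused". The root must be used. Constraints between $\beta$ and $\beta\alpha$ ensure that the values form a selection.
- Each safe vertex $u$ has a Boolean variable of cost $w(u)$. For each address $\beta$ relevant to $u$, a constraint forces this variable to $1$ if $u\in P_\beta$.

Unsafe vertices are charged to the address variables. All domains have polynomial size.

We bound the treewidth of the constraint graph. Take a tree decomposition of $G[W]$ with bags of size at most $\tau$. For each $z\in W$, add $z$ to every bag that meets the $r$-cluster of $G[W]$ with centre $z$. That cluster is connected, so the enlarged bags containing $z$ form a subtree. Enlarged bags have size at most $c\tau$. If an original bag contains a safe vertex $u$, then its enlargement contains $\mathrm{WReach}_{2r}[u]$.

At each node of the tree decomposition, place the variables of the safe vertices in the original bag. Also place there all addresses whose centres lie in the enlarged bag. An address then occupies an intersection of subtrees, which is a subtree, and its parent occurs wherever it does. Each safe vertex shares a bag with every address relevant to it.

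An address that occurs in no bag is relevant to no safe vertex. Attach these addresses in order of length, each in a new bag shared with its parent.

This gives a tree decomposition of the constraint graph of width $\tau^{O(1)}$. Standard dynamic programming finds a selection of minimum cost in time $n^{\tau^{O(1)}}$.

**Removing unsound candidates.** Let $Y$ be the union of the demands of the selection found. If $Y$ is feasible, record it.

Otherwise, start at the root and, while possible, move to a selected piece whose function is false on the restriction of $Y$. We end at a decomposition that the restriction of $Y$ obeys, although the function being decomposed is false on it. This candidate is unsound. Delete it and solve the constraint problem again.

There are polynomially many candidates, and no candidate of the good selection is ever deleted. So for each $W$ we record a feasible set whose weight is at most the cost of the good selection. The best recorded set has weight at most $(1+\varepsilon)\mathrm{OPT}$. Rescaling $\varepsilon$ absorbs the rounding of the weights.

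The running time is polynomial when $\tau$ is bounded and quasi-polynomial when $\tau=(\log n)^{O(1)}$. ∎

## 6. Proof of Theorem 3

Now $F$ is nonincreasing, and we may assume $F(\emptyset)=1$. Lemmas 4 and 5 did not use monotonicity. We partition $V$ into few sets on which the problem can be solved exactly.

Call $U$ *$(S,0)$-tame* if $U\subseteq S$. Call it *$(S,m)$-tame* if $U\setminus S$ can be partitioned into parts at pairwise distance greater than $\rho$ in $G-S$, each of which is $(S',m-1)$-tame for some $S'\supseteq S$ with $|S'\setminus S|\le p$.

**Lemma 10.** If $G[N^S_t(U)]$ is $m$-winning, then $U$ can be partitioned into at most $c^m$ sets that are $(S,m)$-tame. The sets and the partitions witnessing tameness can be computed in polynomial time.

*Proof.* The case $m=0$ is trivial. Colour $V$ greedily with $c$ colours so that each $u$ differs in colour from all other vertices of $\mathrm{WReach}_{3\rho}[u]$.

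Group the vertices $u\in U\setminus S$ by the value of $z(u)=\min N^S_\rho(u)$, and give each group the colour of this value. If $d_S(u,u')\le\rho$, then $z(u)$ and $z(u')$ are joined by a path of length at most $3\rho$ inside $N_\rho(u)\cup N_\rho(u')$. The smaller of the two is the minimum of this path. Hence distinct groups of the same colour are more than $\rho$ apart.

Each group $B$ lies in a ball of radius $\rho$. By the proof of Lemma 4, adding at most $p$ vertices to $S$ gives a set $S'$ for which $G[N^{S'}_t(B)]$ is $(m-1)$-winning. By induction, partition each group into $c^{m-1}$ numbered tame sets. Unite the sets that have the same colour and number, and put $U\cap S$ into any of the resulting sets. ∎

A family $\mathcal R\subseteq2^U$ *represents $U$ relative to $S$* if for every $X\subseteq U$ there is $Y\in\mathcal R$ with $w(Y)\ge w(X)$ and
$$F(Y\cup Z)=F(X\cup Z)\qquad\text{for all }Z\subseteq V\setminus\bigl(U\cup N^S_\rho(U)\bigr).$$

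**Lemma 11.** For bounded $|S|$ and $m$, a representing family of bounded size for an $(S,m)$-tame set can be computed in polynomial time from the witnessing partitions.

*Proof.* Any representing family can be pruned to bounded size by keeping one heaviest member for each value of $\operatorname{sig}_U$. This is valid by parts 1 and 2 of Lemma 5.

The set $U\cap S$ is represented by the family of all its subsets, which settles the case $m=0$. For $m\ge1$, induction gives a representing family for each part of $U\setminus S$, relative to some $S'\supseteq S$. It is also a representing family relative to $S$.

Start with $U\cap S$ and add the parts one at a time. At each step, form all unions of a member of the current family with a member of the new part's family, and then prune. Neither of the two sets being merged meets the $\rho$-neighbourhood of the other. So we can replace the two halves of any $X$ by their representatives one after the other, which shows that the unions form a representing family. ∎

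Partition $V$ into at most $c^{m_0}$ sets that are $(\emptyset,m_0)$-tame. One of them contains at least a $c^{-m_0}$ fraction of the weight of an optimal solution, and that part of the solution is feasible. So the heaviest feasible member of all the representing families has weight at least $\mathrm{OPT}/c^{m_0}$. Since $c^{m_0}=n^{o(1)}$, this proves Theorem 3.

For tuples of sets, read all set operations coordinatewise. Lemma 5 and the argument above are unchanged, provided the weight is a sum of nonnegative contributions of individual vertices and vertices in no set contribute zero. This is the setting of [10]. ∎
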